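\documentclass{article}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Distinguishing graphs of arbitrary maximum valence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A coloring of a graph $G$ is distinguishing if no nontrivial automorphism preserves it, and $D(G)$ is the least number of colors in such a coloring. For every $d\ge4$ we determine all connected graphs of maximum valence $d$ with $D(G)\ge d$. The case $d=3$ is due to H\"uning, Imrich, Kloas, Schreiber and Tucker, who asked for this extension. We also show that $D(G)\le\lceil d^{C/m}\rceil$, with an absolute constant $C$, if $G$ is finite and connected and every nontrivial automorphism moves at least $m$ vertices. This is best possible up to the value of $C$. In particular, two colors suffice when $m\ge C\log_2d$, which answers a question of Babai for finite graphs.
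\end{abstract}

\section{Introduction}

A vertex coloring of a graph $G$ is \emph{distinguishing} if the identity is the only automorphism that preserves it. The \emph{distinguishing number} $D(G)$ is the least number of colors in such a coloring. The notion goes back to Babai \cite{B77} and to Albertson and Collins \cite{AC}, and for permutation groups to Cameron, Neumann and Saxl \cite{CNS}.

Our starting point is the bound $D(G)\le d+1$ for finite connected graphs of maximum valence $\Delta(G)=d$, due to Collins and Trenk \cite{CT} and to Klav\v zar, Wong and Zhu \cite{KWZ}. For $d\ge3$ equality holds only for $K_{d+1}$ and $K_{d,d}$. H\"uning, Imrich, Kloas, Schreiber and Tucker \cite{H} classified the connected graphs with $D(G)=\Delta(G)=3$, and their Question~1 asks for a classification in higher valence. Since then Lehner, Pil\'sniak and Stawiski \cite{LPS} have proved that $D(G)\le d-1$ for all infinite connected graphs with $\Delta(G)=d\ge3$, and Lehner and Verret \cite{LV} have treated finite $4$-valent vertex transitive graphs. We settle the question for all $d$.

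The exceptional graphs are built from three \emph{gadgets}, each attached to a \emph{base} vertex $x$.
\begin{itemize}
\item \emph{$T$-gadget}: $d-1$ independent vertices, all joined to $x$.
\item \emph{$S$-gadget}: a $K_{d-1}$ with all vertices joined to $x$.
\item \emph{$R$-gadget}: a $K_{d-1,d-1}$ with all vertices of one side joined to $x$.
\end{itemize}
Gadget vertices have no other neighbors. Let $T(1,d)=K_{1,d}$. For $n\ge2$ we obtain $T(n,d)$, $S(n,d)$ and $R(n,d)$ from $T(n-1,d)$ by attaching to every leaf a $T$-, $S$- or $R$-gadget, respectively. These three families were proposed in \cite{H}.

\begin{theorem}[Main Theorem]\label{main}
Let $G$ be a finite or infinite connected graph with $\Delta(G)=d\ge4$. Then $D(G)\ge d$ if and only if $G$ is $K_{d+1}$, $K_{d,j}$ with $1\le j\le d$, or one of $T(n,d)$, $S(n,d)$, $R(n,d)$ with $n\ge2$. Of these, $K_{d+1}$ and $K_{d,d}$ have $D(G)=d+1$ and the others have $D(G)=d$.
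\end{theorem}

Thus the cube, the Petersen graph and two of the five families of \cite{H} have no counterpart for $d\ge4$.

The listed graphs do need $d$ colors. This is clear for $K_{d+1}$ and $K_{d,j}$. With $d-1$ colors, a gadget with its base has only $d-1$ inequivalent distinguishing colorings, one for each color of the base. If each of the $d-1$ branches above a vertex has only $d-1$ such colorings, then all of them must be used, so the branch starting at that vertex again has only $d-1$. But the root carries $d$ isomorphic branches.

For $D(G)<d$ no comparable list can be expected \cite{H}, and one looks instead for the cause of a large distinguishing number. The \emph{motion} $m(G)$ is the least number of vertices moved by a nontrivial automorphism. All graphs in Theorem~\ref{main} have motion $2$, and in valence $3$ motion greater than $2$ forces $D(G)\le2$ with two exceptions \cite{H}. Question~5 of \cite{H} asks whether $m(G)>d$ has the same effect in valence $d$, up to finitely many exceptions. Babai asked whether some threshold $f(d)$ does; see \cite{IKPW}, where claw-free graphs with $d=4$ are treated.

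The Motion Lemma \cite{CNS,RS} requires $m(G)>2\log_2|\Aut(G)|$, which does not give a threshold in terms of $d$. For infinite motion, the bound $O(\sqrt d\log d)$ of \cite{LPS2} was superseded by Babai's proof \cite{B22} that two colors suffice, as conjectured by Tucker. For finite motion we prove the following.

\begin{theorem}[Motion Theorem]\label{motion}
There is an absolute constant $C$ with the following property. Let $G$ be connected with $\Delta(G)=d\ge2$, and suppose that every nontrivial automorphism moves at least $m$ vertices, where $2\le m<\infty$. Then
\[
D(G)\le\lceil d^{C/m}\rceil \ \text{ if $G$ is finite},\qquad
D(G)\le2\lceil d^{C/m}\rceil \ \text{ if $G$ is infinite}.
\]
\end{theorem}

The proof of Theorem~\ref{main} is elementary. That of Theorem~\ref{motion} uses two consequences of the classification of finite simple groups and yields a very large $C$. We have not been able to remove the factor $2$ for infinite graphs.

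Section~2 lists corollaries. Section~3 introduces colorings that use one color sparingly. Sections~4, 5 and 6 prove the Main Theorem by considering twins, the local action of vertex stabilizers, and the girth. Sections~7 and 8, which are independent of these, prove the Motion Theorem. Section~9 contains open questions.

\section{Corollaries}

Three statements can be read off the list in Theorem~\ref{main}. In each, $G$ is connected and $\Delta(G)=d\ge4$.

\begin{corollary}
If $G$ is regular, then $D(G)\le d-1$, except for $K_{d+1}$ and $K_{d,d}$.
\end{corollary}

\begin{corollary}
If $G$ is $2$-connected, then $D(G)\le d-1$, except for $K_{d+1}$ and the graphs $K_{d,j}$.
\end{corollary}

\begin{corollary}
If $m(G)>2$, then $D(G)\le d-1$.
\end{corollary}

The next corollary follows from Theorem~\ref{motion}. For finite graphs it answers Babai's question, and it answers Question~5 of \cite{H} for all large $d$, with no exceptional graphs.

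\begin{corollary}\label{cor:log}
Let $G$ be connected with $\Delta(G)=d\ge2$ and $m(G)\ge C\log_2d$. Then $D(G)\le2$ if $G$ is finite, and $D(G)\le4$ if $G$ is infinite.
\end{corollary}

\begin{proposition}\label{sharp}
Theorem~\ref{motion} is false for $C<2$. The logarithmic order of the threshold in Corollary~\ref{cor:log} cannot be lowered, even if finitely many exceptions are allowed for each $d$.
\end{proposition}

\begin{proof}
Join $d\ge3$ paths of length $r$ at a common end. This tree has motion $m=2r$, and a coloring is distinguishing exactly when the $d$ paths are colored differently. So its distinguishing number is $\lceil d^{2/m}\rceil$. If $2^r<d-1$, lengthening one of the paths gives infinitely many trees of motion $2r$ that are not $2$-distinguishable.
\end{proof}

\section{Thrifty colorings}

By the bound of \cite{LPS} quoted above, it suffices to prove the Main Theorem for finite graphs. In Sections 3--6, $G$ is finite and connected, $\Delta(G)=d\ge4$, and $G$ is neither complete nor complete bipartite. We put $A=\Aut(G)$ and use the colors $0,1,\dots,d-2$. Color $0$ is called \emph{black}.

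Two vertices are \emph{twins} if their transposition is an automorphism. This partitions the vertices into \emph{twin classes}. A class is a clique or an independent set, and every other vertex is adjacent to all or none of it. A class with $d$ or more vertices would make $G$ complete or complete bipartite, so all classes have at most $d-1$ vertices.

Let $u$ have valence $d$. We say that $u$ is of \emph{type $d$} if $A_u$ induces the symmetric group on $N(u)$, and then put $X(u)=N(u)$. It is of \emph{type $d-1$} if $A_u$ fixes one neighbor $\pi(u)$ and induces the symmetric group on $X(u)=N(u)\setminus\{\pi(u)\}$. In both cases the vertices of $X(u)$ are \emph{exposed by $u$}. If a subgroup of $A_u$ induces the symmetric group on $d-1$ neighbors of $u$, then these are exposed by $u$.

\begin{proposition}[Exposed Twins]\label{exptwin}
If $x\in X(u)$ has a twin, then $X(u)$ is contained in the twin class of $x$.
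\end{proposition}

\begin{proof}
The twin is $u$, is $\pi(u)$, or lies in $X(u)$. In each case apply $A_u$, which is $2$-transitive on $X(u)$.
\end{proof}

As in the canonical colorings of \cite{H} and the colorings of \cite{LPS}, we color outward from a root set and avoid one color whenever we can. Let $F$ be a connected set of at least two vertices that has been colored. A \emph{thrifty extension} colors the other vertices in steps. Each step colors a set $Z$ of neighbors of a previously colored vertex. Since that vertex already has a colored neighbor, $|Z|\le d-1$. A step may use black only if $|Z|=d-1$, all colors appear on $Z$, and the pointwise stabilizer of the previously colored vertices induces $\Sym(Z)$. The following is immediate.

\begin{proposition}[Black Vertices]\label{black}
Let $z\notin F$ be black in a thrifty extension, and let $Z$ be the set colored together with it. Then $z$ is exposed. Every previously colored neighbor of $z$ is adjacent to all of $Z$ and to exactly one other vertex, which was also colored previously.
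\end{proposition}

Suppose that the pointwise stabilizer $H$ of the colored vertices preserves a set $Z$ as above. We define the \emph{standard coloring} of $Z$. If $|Z|\le d-2$, use distinct nonblack colors. If $|Z|=d-1$ and $H$ fails to induce some transposition on $Z$, use the nonblack colors, repeating one color on the two vertices of that transposition. Otherwise use all colors. This is a thrifty step, and every element of $H$ that preserves the coloring fixes $Z$ pointwise. Taking repeatedly for $Z$ all uncolored neighbors of a colored vertex, we obtain:

\begin{proposition}[Extension]\label{ext}
There is a thrifty extension such that only the identity preserves the coloring and fixes $F$ pointwise.
\end{proposition}

\section{Twins and gadgets}

\begin{lemma}\label{hidden}
If $G$ is not vertex transitive and has a vertex $v$ that is neither exposed nor of type $d$, then $D(G)<d$.
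\end{lemma}

\begin{proof}
As $G$ is connected, $v$ has a neighbor $u$ outside its orbit. Color $v$ black. If $v$ is of type $d-1$ with $\pi(v)=u$, give $u$ color $1$ and use all colors on $X(v)$. Otherwise color $u$ black and give $N(v)\setminus\{u\}$ the standard coloring, which then avoids black. Apply Proposition~\ref{ext} to $F=N[v]$. Every black vertex other than $v$ is $u$ or is exposed, so it lies outside the orbit of $v$. Hence a color-preserving automorphism fixes $v$, then $F$, and then everything.
\end{proof}

\begin{lemma}\label{small}
If $G$ has a twin class $Y$ with $2\le|Y|\le d-2$, then $D(G)<d$.
\end{lemma}

\begin{proof}
Call such classes \emph{small}. Color $Y$ with $0,1,\dots,|Y|-1$, and let $W$ be the set of neighbors of $Y$ outside $Y$. It is a union of twin classes, and $|W|\le d$.

If $W$ contains a small class $Y'$, color $Y'$ with $0,2,\dots,|Y'|$ and the rest of $W$ with distinct nonblack colors. If it contains none and $|W|<d$, use distinct colors on $W$.

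In the remaining case choose $x,y\in W$ that are not twins, and color $W$ so that only $x$ and $y$ share a color. Suppose that some automorphism interchanges $x,y$ and fixes the rest of $Y\cup W$. Then $N(x)\setminus N[y]$ and $N(y)\setminus N[x]$ are unions of twin classes outside $Y\cup W$. They have the same size $j$, and $1\le j\le d-2$. Color them with $1,2,\dots,j$ and with $0,2,\dots,j$, respectively.

In all cases, a color-preserving automorphism that preserves $Y$ fixes every vertex colored so far. Apply Proposition~\ref{ext}. By Proposition~\ref{exptwin} the extension puts no black on small classes. So $Y$ is the only small class carrying both $0$ and $1$, and the coloring is distinguishing.
\end{proof}

\begin{lemma}\label{gadget}
If a vertex $x_0$ of valence $d$ is the base of a gadget, then $D(G)<d$ or $G$ is one of $T(n,d)$, $S(n,d)$, $R(n,d)$.
\end{lemma}

\begin{proof}
The graph is not regular, so by Lemma~\ref{hidden} we may assume that every vertex is exposed or of type $d$. Let $x_1$ be the neighbor of $x_0$ outside the gadget. Then $x_0$ is of type $d-1$ with $\pi(x_0)=x_1$. Comparing valences shows that no gadget vertex exposes $x_0$, so $x_0\in X(x_1)$.

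Thus every edge from $x_1$ to $X(x_1)$ is a bridge that cuts off a copy of the same branch. If $x_1$ is of type $d$, then $G$ is one of the listed graphs. Otherwise put $x_2=\pi(x_1)$. No vertex of $X(x_1)$ exposes $x_1$, so $x_1\in X(x_2)$, and the argument repeats with a larger branch. Since $G$ is finite, we reach a vertex of type $d$.
\end{proof}

Call distinct vertices $x,y$ \emph{linked} if there are twin classes $Y,Y'$ of size $d-1$ such that the vertices of $Y$ have neighborhood $Y'\cup\{x\}$ and those of $Y'$ have neighborhood $Y\cup\{y\}$.

\begin{lemma}\label{linked}
If two linked vertices $x,y$ have distance at most $2$, then $D(G)<d$.
\end{lemma}

\begin{proof}
If they were adjacent, $G$ would be $K_{d,d}$. So $N(x)=Y\cup\{u\}$ and $N(y)=Y'\cup\{u\}$ for some $u$. The vertex $x$ has no twin and is not of type $d$, and $G$ is not vertex transitive. By Proposition~\ref{exptwin}, no vertex of $Y$ exposes $x$. Nor does $u$: we have $A_x=A_y$, so $x\in X(u)$ is incompatible both with $y\in X(u)$ and with $y=\pi(u)$. Now apply Lemma~\ref{hidden}.
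\end{proof}

By the last three lemmas we may assume, until the end of Section~6:
\begin{quote}
Every twin class has $1$ or $d-1$ vertices, no vertex of valence $d$ is the base of a gadget, and no linked vertices have distance at most $2$.
\end{quote}
We must show that $D(G)<d$. The next lemma pushes an unresolved pair of vertices outward until it can be separated. This idea is taken from \cite[Section 5.3]{H}.

\begin{lemma}[Separation]\label{sep}
Let $x,y\in F$ be distinct vertices without twins at distance at most $2$. There is a thrifty extension such that only the identity preserves the coloring, preserves $\{x,y\}$, and fixes the rest of $F$.
\end{lemma}

\begin{proof}
We use induction on the number of uncolored vertices. A \emph{swap} is an automorphism that interchanges $x,y$ and fixes the rest of $F$. If there is none, use Proposition~\ref{ext}. Otherwise fix a swap, and denote images under it by primes. We first construct a set $Z$.

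The set $Z_1=N(x)\setminus N[y]$ is a nonempty union of twin classes, disjoint from $F$ and from $Z_1'$. If it is not a twin class of size $d-1$, put $Z=Z_1$.

Otherwise use all colors on each of $Z_1$ and $Z_1'$. Let $Z_2$ be the set of neighbors of $Z_1$ outside $Z_1\cup\{x\}$. It is nonempty, because $x$ is not the base of a gadget, and it misses $Z_1'$, because $x,y$ are not linked. Since $2(d-1)>d$, no vertex of $Z_2$ is adjacent to $Z_1'$. Hence $Z_2$ is disjoint from $Z_2'$ and from $F$. If $Z_2$ is not a twin class of size $d-1$, put $Z=Z_2$.

Otherwise use all colors on each of $Z_2$ and $Z_2'$. As $d\ge4$, the class $Z_2$ is independent. Since there is no $R$-gadget at $x$, it has exactly one neighbor $q$ outside $Z_1$. This vertex has no twin and is not adjacent to $Z_2'$. So $q\ne q'$ and $q$ is uncolored. Put $Z=\{q\}$.

In all cases $Z$ and $Z'$ are disjoint sets of uncolored vertices without twins, and each lies in the neighborhood of a colored vertex. Every swap interchanges them, and every automorphism fixing $F$ pointwise preserves them. If $|Z|=1$, color them $1$ and $2$ and use Proposition~\ref{ext}.

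If $|Z|>1$, give $Z$ the standard coloring. Color $Z'$ without black so that exactly two vertices $x^*,y^*$ share a color. If a color is repeated on $Z$, repeat a different one on $Z'$; this is possible as $d-2\ge2$. Now no swap preserves the coloring. So an automorphism as in the statement fixes all colored vertices except possibly $x^*,y^*$, and induction applies to this pair.
\end{proof}

\section{Vertex types}

\begin{theorem}\label{notexp}
If some vertex $v$ is not exposed, then $D(G)<d$.
\end{theorem}

\begin{proof}
Suppose that $v$ is of type $d$. Color it black, and color $N(v)$ so that exactly two vertices $x,y$ share a color. By Proposition~\ref{exptwin} they have no twins. Apply Lemma~\ref{sep} to $F=N[v]$. Then $v$ is the only black vertex that is not exposed, so the coloring is distinguishing.

By Lemma~\ref{hidden} it remains to treat vertex transitive $G$. Then no vertex is exposed. There are no twins either, since a class of size $d-1$ would be exposed by a neighbor. Choose nonadjacent $x,y\in N(v)$. Color $v,x,y$ black and the other neighbors of $v$ with $1,\dots,d-2$, and apply Lemma~\ref{sep}. No further vertex becomes black, so $v$ is the only black vertex with two black neighbors. Again the coloring is distinguishing.
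\end{proof}

\begin{theorem}\label{allexp}
If every vertex is exposed, then $D(G)<d$ or every vertex is of type $d$.
\end{theorem}

\begin{proof}
The set $X(u)$ lies in a single orbit of $A$, which depends only on the orbit of $u$. Every orbit arises in this way, so we have a permutation of the finite set of orbits. Thus every vertex is of type $d$ or $d-1$, and two vertices that expose the same vertex lie in the same orbit.

Call a pair $(b,a)$ \emph{one-way} if $a\in X(b)$ and $b=\pi(a)$. Then the orbit of $a$ is at least $d-1$ times as large as that of $b$. We claim that $(a,a^*)$ is also one-way for $a^*\in X(a)$. Otherwise $a\in X(a^*)$, so $a^*$ lies in the orbit of $b$, and some automorphism maps $(b,a)$ to $(a^*,a)$. This gives $a^*=\pi(a)$, a contradiction. As orbits cannot grow forever, there is no one-way pair. Hence $\pi$ is an involution on the vertices of type $d-1$.

Suppose that $x$ is such a vertex, and let $y=\pi(x)$. Since $A_x=A_y$ and nontrivial twin classes have at least three vertices, $x$ and $y$ have no twins. Color both black and apply Lemma~\ref{sep} to $F=\{x,y\}$. If a black vertex $z\notin F$ were colored after $\pi(z)$, then $\pi$ would be constant on the $d-1$ vertices colored together with $z$. So $xy$ is the only edge of the form $z\pi(z)$ with two black ends, and the coloring is distinguishing.
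\end{proof}

\section{Girth}

We are left with graphs in which every vertex is of type $d$. Such a graph is regular and edge transitive, and by Proposition~\ref{exptwin} it has no twins. It has no triangle, since it is not complete. The next two lemmas therefore finish the proof of the Main Theorem.

\begin{lemma}
If every vertex is of type $d$ and the girth is $4$, then $D(G)<d$.
\end{lemma}

\begin{proof}
By symmetry every path of length $2$ lies on a $4$-cycle. Color a vertex $v$ and two of its neighbors $x,y$ black, color the other neighbors $1,\dots,d-2$, and apply Lemma~\ref{sep} to $F=N[v]$. It suffices to show that $vx$ and $vy$ are the only edges with two black ends.

Suppose that a black vertex $z\notin F$, colored with the set $Z$, has a previously colored black neighbor $u$. By Proposition~\ref{black}, $N(u)=Z\cup\{w\}$ for some $w$. Either $w=v$, or $u\notin F$ and $w$ was colored before $u$. In both cases all neighbors of $w$ were colored before $z$. Take a $4$-cycle $w,u,z,u^*$. Then $u^*$ was colored before $z$, so $N(u^*)=Z\cup\{w\}$. Thus $u$ and $u^*$ are twins, a contradiction.
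\end{proof}

For larger girth we mark a shortest cycle, much as in \cite[Section 6]{H}.

\begin{lemma}
If $G$ is regular of girth at least $5$, then $D(G)<d$.
\end{lemma}

\begin{proof}
Color a shortest cycle $Y$ black. The sets $N_c=N(c)\setminus Y$ for $c\in Y$ are disjoint and have $d-2$ elements. Choose adjacent $a,b\in Y$. Use all colors but $1$ on $N_a$, all but $2$ on $N_b$, and all but $0$ on every other $N_c$. Let $F$ be the set colored so far, and apply Proposition~\ref{ext}.

There is no edge between $N_a$ and $N_b$, so $Y$ is the only black cycle in $F$. As there are no $4$-cycles, a black vertex outside $F$ has only one previously colored neighbor, by Proposition~\ref{black}. It therefore cannot be the last colored vertex of a black cycle. So a color-preserving automorphism preserves $Y$. It then fixes $a$ and $b$, hence $Y$, hence $F$, and is the identity.
\end{proof}

\section{Refining cosets}

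For the Motion Theorem we color at random and apply the Local Lemma. This requires a count of the automorphisms that move a given vertex and have support of a given size. We specify such an automorphism in steps, through a decreasing chain of cosets. When a step has many outcomes, we show that all but one of them force many further vertices to move, and we charge the choice to those vertices.

In Sections 7 and 8, $G$ is finite and connected with $\Delta(G)\le d$, and $A$ is the pointwise stabilizer in $\Aut(G)$ of a possibly empty set of vertices. We write $\|g\|=|\supp g|$ and assume $\|g\|\ge m$ for all $1\ne g\in A$. Logarithms have base $2$, and
\[
\beta=11/12,\qquad \eta=1/300.
\]
We use the following facts.
\begin{itemize}
\item[(F1)] A primitive group of degree $t$ not containing $\Alt(t)$ has order less than $50t^{\sqrt t}$ \cite[Corollary 1.1]{M}.
\item[(F2)] In a primitive group of degree $t$ every nontrivial element moves at least $t/3$ points, unless the group lies between $\Alt(a)^r$ and $\Sym(a)\wr\Sym(r)$, $a\ge5$, in the product action on $r$-tuples of $e$-subsets of an $a$-set \cite[Theorem 2]{LS}.
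\item[(F3)] A minimal normal subgroup of a finite group normalizes every subnormal subgroup \cite[Theorem 2.6]{I}. Hence a nontrivial subnormal subgroup of a primitive group has no fixed point.
\item[(F4)] For permutations $a,h$ we have $\|[a,h]\|\le3\,|\supp a\cap\supp h|$.
\end{itemize}

We choose absolute constants $t_0,c,t_1,b,m_0$, in this order. By (F1) there is $t_0\ge8$ such that, for $t\ge t_0$, we have $\log(t!/2)\ge\frac12t\log t$, and every primitive group of degree less than $t^2/10$ and order at least $t!/2$ is alternating or symmetric. A \emph{giant} is $\Alt(t)$ or $\Sym(t)$ in its natural action, with $t\ge t_0$. Choose $c\ge1$ such that $\log|P|\le ct^{2/3}$ for every primitive group $P$ of degree $t$ that is not a giant. Choose $t_1$ such that $ct^{2/3}\le\beta t-1$ for $t\ge t_1$. Finally $b$ and $m_0$ are large enough for the estimates below. We assume $m\ge m_0$ until further notice.

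\subsection{The potential}

Let $L\le A$, and choose a maximal chain of block systems in each orbit of $L$. The blocks are the \emph{nodes} of a rooted forest, the usual structure forest, whose roots are the orbits and whose leaves are the singletons. The stabilizer $L_u$ of a node $u$ that is not a leaf induces a primitive group $P_u$ on the $t_u$ children of $u$. For $H\le L$, let $H[u]\le P_u$ be the group induced by $H_u$.

Put $\lambda(t)=\min\{t^2/10,\,mt/3\}$ for $t\le4d$, and $\lambda(t)=t^2/10$ for $t>4d$. Let $\ell_u=\max\{m,|u|,\lambda(t_u)\}$ if $P_u$ is a giant, and $\ell_u=\max\{m,|u|\}$ otherwise. For a vertex $y$ with $H$-orbit $O$, let $H^O$ be the group induced on $O$, and define
\[
\psi_1(H,y)=\sum_{u\ni y}\frac{48\log|H[u]|}{\ell_u},\qquad
\psi_2(H,y)=\eta\bigl(1-|O|^{-1/4}\bigr),\qquad
\psi_3(H,y)=\eta\min\Bigl\{1,\frac{\log|H^O|}{\log b!}\Bigr\}.
\]
Let $\psi=\psi_1+\psi_2+\psi_3$. None of these nonnegative functions increases when $H$ is replaced by a subgroup.

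\begin{lemma}\label{pot}
There is an absolute constant $C_1$ such that $\psi(H,y)\le3\eta+C_1(\log d)/m$.
\end{lemma}

\begin{proof}
We estimate $\sum_{u\ni y}\log|P_u|/\ell_u$, noting that the sizes of these nodes at least double from one to the next. If $P_u$ is not a giant, the term is at most $c(m|u|)^{-1/6}$. If $P_u$ is a giant and $\ell_u\ge t_u^2/10$, then $\ell_u\ge(m|u|)^{1/6}(t_u^2/10)^{2/3}$, so the term is $O((m|u|)^{-1/6})$. These terms add up to $O(m^{-1/6})$.

Every other node has $t_u\le4d$ and contributes at most $3\log t_u/\max\{m,s_u\}$, where $s_u=|u|/t_u$. Those with $s_u\le m$ satisfy $\prod t_u\le4dm$. Those with $s_u>m$ contribute at most $6\log(4d)/m$ in total. So $\psi_1=O(m^{-1/6}+(\log d)/m)$, and the claim follows for large $m_0$.
\end{proof}

For $g\in L$ put $\psi(H,g)=\sum_{y\in\supp g}\psi(H,y)$. Let $H$ be subnormal in $L$, and let $Q$ be a left coset of $H$ in $L$. A \emph{refinement} of $Q$ is a partition into left cosets $Q_i$ of subnormal subgroups $H_i$ of $H$. Its \emph{cost} is
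\[
\sum_i\ \max_{g\in Q_i}2^{\psi(H_i,g)-\psi(H,g)}.
\]
The \emph{$\psi_1$-cost} is defined in the same way. It lies between the cost and the number of parts. Refining every part further, each at cost at most $\kappa$, multiplies the cost by at most $\kappa$.

We shall use the following observation repeatedly. If $g_0\in Q$ moves the fewest points of a set $Y$, then
\begin{equation}\label{half}
|\supp(g_0h)\cap Y|\ge\tfrac12|\supp h\cap Y|\qquad(h\in H).
\end{equation}

\subsection{Commutators}

The next lemma is a variant of Bochert's classical commutator argument; see \cite[Section 3.3]{DM}.

\begin{lemma}\label{boch}
Let $\varphi$ be a homomorphism of $H$, and let $U$ be a minimal normal subgroup of $\varphi(H)$. Let $M$ be minimal among the normal subgroups of $H$ with $\varphi(M)=U$, and let $O$ be an $H$-orbit on which $M$ acts nontrivially.
\begin{itemize}
\item[(a)] If $h\in H$ fixes $O$ pointwise, then $\varphi(h)$ centralizes $U$.
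\item[(b)] Let $h\in H$. Suppose that, for every $1\ne\sigma\in U$, at least a fraction $\rho$ of the $\varphi(H)$-conjugates of $\sigma$ do not commute with $\varphi(h)$. Then $h$ moves at least $\rho|O|/3$ points of $O$.
\end{itemize}
\end{lemma}

\begin{proof}
The kernel of $M$ on $O$ is normal in $H$ and smaller than $M$, so its image under $\varphi$ is trivial. In (a) this kernel contains $[M,h]$, which proves (a).

For (b), choose $a\in M$ with $\varphi(a)\ne1$ moving the least number $\mu$ of points of $O$. Then $\mu>0$. Let $a^*$ be a random $H$-conjugate of $a$. With probability at least $\rho$ we have $\varphi([a^*,h])\ne1$, and then $|\supp a^*\cap\supp h\cap O|\ge\mu/3$ by (F4). The expected size of this intersection is $\mu|\supp h\cap O|/|O|$.
\end{proof}

\begin{lemma}[Giants]\label{giant}
If $\varphi$ maps $H$ onto a giant of degree $t$, then the partition of $Q$ into cosets of $N=\ker\varphi$ has $\psi_1$-cost at most $2$.
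\end{lemma}

\begin{proof}
Take $U=\Alt(t)$ and $M$ as in Lemma~\ref{boch}, and let $J$ be the set of vertices moved by $M$. The normal subgroups of $M$ not contained in $N$ map onto $U$. The intersection of two of them contains their commutator, so it also maps onto $U$. The intersection of all of them is normal in $H$, and hence equals $M$. So every proper normal subgroup of $M$ lies in $N$, and every nontrivial quotient of $M$ maps onto $\Alt(t)$.

\emph{Step 1: $|J|\ge\lambda(t)$.} Suppose that $|J|<t^2/10$. On the maximal blocks of a nontrivial $M$-orbit, $M$ induces a primitive group that maps onto $\Alt(t)$. By the choice of $t_0$ it is $\Alt(t)$ in its natural action. So each such orbit consists of $t$ blocks of size less than $t/10$, which can be numbered so that $M$ permutes them according to $\varphi$.

Take a prime $q$ with $t/4<q\le t/2$. Take $a_1,a_2\in M$ of $q$-power order whose images are $q$-cycles with exactly one common point. Each $a_i$ acts trivially on every block that it preserves. Hence $|\supp a_1\cap\supp a_2|=|J|/t$. As $[a_1,a_2]\ne1$, (F4) gives $|J|\ge mt/3$. Also $a_1$ fixes a vertex. If $q>d$, it would fix all neighbors of every fixed vertex and be trivial. So $t<4q\le4d$.

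\emph{Step 2: $\psi_1(H,y)-\psi_1(N,y)\ge24t\log t/|J|$ for $y\in J$.} Let $u$ be the smallest $M$-invariant node containing $y$. Then $M[u]$ is a nontrivial subnormal subgroup of $P_u$, so $u\subseteq J$ by (F3). If $P_u$ is a giant, then $t_u=t$, because $M[u]$ maps onto $\Alt(t)$. Together with $|J|\ge m$ and Step~1, this gives $\ell_u\le|J|$.

Let $R$ be the kernel of $H_u$ on the children of $u$. Then $[M,R]\le M\cap R\le N$, so $\varphi(R)$ centralizes $\Alt(t)$, and $R\le N$. Therefore $|H[u]:N[u]|=|\varphi(H_u)|\ge t!/2$, which proves Step~2.

\emph{Step 3: if $\tau=\varphi(h)$ moves $j$ points, then $h$ moves at least $j|J|/(6t)$ points of $J$.} Fix $1\ne\sigma\in U$ and a point moved by $\sigma$. Under a random conjugation they become $\sigma^*$ and $i$. Put $k=\sigma^*i$. With probability at least $\frac jt(1-\frac2{t-1})$ we have $\tau i\ne i$ and $k\notin\{\tau i,\tau^{-1}i\}$. Condition on such $i$ and $k$. If $\sigma^*$ commutes with $\tau$, then $\sigma^*(\tau i)=\tau k$. This is impossible if $\tau k=k$. Otherwise $\tau k\notin\{i,k,\tau i\}$, and by symmetry it has probability at most $1/(t-3)$. So Lemma~\ref{boch}(b) applies with $\rho=j/(2t)$ to every $H$-orbit in $J$.

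Now choose $g_0$ as in \eqref{half} for $Y=J$. If $\varphi(h)$ moves $j$ points, then Steps 2 and 3 give $\psi_1(H,g_0h)-\psi_1(N,g_0h)\ge2j\log t$. At most $t^j$ permutations move exactly $j$ points, so the $\psi_1$-cost is at most $1+\sum_{j\ge2}t^{-j}\le2$.
\end{proof}

\begin{lemma}[Primitive Steps]\label{prim}
Suppose that $H$ acts on a set $\mathcal B$ of size $t$ as a subnormal subgroup of a primitive group $P$. Then $Q$ has refinements whose groups all act trivially on $\mathcal B$, namely
\begin{itemize}
\item[(a)] one of $\psi_1$-cost at most $2^{ct^{2/3}}$, and
\item[(b)] if $t\ge3$, one of cost at most $2^{\beta t-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a) take the cosets of the kernel. If $P$ is not a giant, count them. If it is, then $H$ acts trivially or as a giant, and Lemma~\ref{giant} applies. This also proves (b) for $t\ge t_1$. So let $3\le t<t_1$, and choose an absolute constant $\varepsilon>0$ with $(1+\varepsilon)^{\log t_1!}\le1.1$.

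We claim that if $H^{\mathcal B}$ is not nilpotent, then $Q$ has a refinement of cost at most $1+\varepsilon$ whose groups all induce proper subgroups of $H^{\mathcal B}$. Indeed, some quotient $\varphi(H)$ of $H^{\mathcal B}$ has a noncentral minimal normal subgroup $U$. Let $H^*<H$ be the preimage of its centralizer. Take $M$ as in Lemma~\ref{boch}, and let $J$ be the set of vertices moved by $M$. The conjugates of any $1\ne\sigma\in U$ generate $U$. So every $h\in H\setminus H^*$ moves at least $2\theta|O|$ points of each $H$-orbit $O\subseteq J$, where $\theta=1/(6\,t_1!)$.

Suppose first that all these orbits have size at most $b$. Partition $Q$ into cosets of $H^*$. By Lemma~\ref{boch}(a), $|(H^*)^O|\le|H^O|/2$, so $\psi_3$ drops by at least $\eta/\log b!$ at every point of $J$. By \eqref{half}, all elements outside one coset move at least $\theta|J|\ge\theta m$ points of $J$. The cost is at most
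\[
1+t_1!\,2^{-\eta\theta m/\log b!}\le1+\varepsilon
\]
for large $m_0$.

Suppose next that some orbit $O\subseteq J$ has size $n>b$. By \eqref{half}, all elements of $Q$ outside one coset of $H^*$ move at least $\theta n$ points of $O$. Keep that coset as a part. Refine each other coset by (a), applied to the action of $H^*$ on a system of maximal blocks of $H$ in $O$. The resulting groups have orbits of size at most $n/2$ in $O$, so $\psi_2$ drops by at least $\eta n^{-1/4}/6$ at every point of $O$. The cost is at most
\[
1+t_1!\,2^{cn^{2/3}-\eta\theta n^{3/4}/6}\le1+\varepsilon
\]
for large $b$. This proves the claim.

After at most $\log t_1!$ rounds, of total cost at most $1.1$, every group induces a nilpotent subnormal subgroup of $P$. Such a subgroup lies in the Fitting subgroup of $P$, which is trivial or regular. Passing to the kernel therefore costs at most a further factor $t$. Finally, $1.1\,t\le2^{\beta t-1}$ for $t\ge3$.
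\end{proof}

\section{Motion}

Call $1\ne g\in A$ \emph{indecomposable} if there is no proper nonempty $g$-invariant subset $S$ of $\supp g$ such that $g|_S$, extended by the identity, is an automorphism. Let $\mathcal G_p$ be the set of indecomposable elements of prime order $p$. If a coloring has a nontrivial stabilizer in $A$, then an element of prime order with smallest support in that stabilizer is indecomposable. So it suffices to break the elements of the sets $\mathcal G_p$.

Let $\Phi(1)=0$ and $\Phi(n)=\beta-1/n$ for $n\ge2$. This function is increasing, and for $t\ge2$ dividing $n$,
\begin{equation}\label{drop}
n\bigl(\Phi(n)-\Phi(n/t)\bigr)=
\begin{cases}t-1&\text{if }n>t,\\ \beta t-1&\text{if }n=t.\end{cases}
\end{equation}
Fix $p$. For $K\le A$ and $g\in A$, put $\phi(K,g)=(1-1/p)\sum_{y\in\supp g}\Phi(|Ky|)$, where $Ky$ is the orbit of $y$.

\begin{proposition}[Counting]\label{count}
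Let $H\le K\le L$ with $H$ subnormal in $L$. Let $Q$ be a left coset of $H$ in $L$ whose elements normalize $K$ and map some $K$-orbit to a different one. Then
\[
\sum_{g\in Q\cap\mathcal G_p}2^{-\psi(H,g)-\phi(K,g)}\le1.
\]
\end{proposition}

\begin{proof}
We use induction on $|K|$. We may assume that there is some $g\in Q\cap\mathcal G_p$. All elements of $Q$ permute the $K$-orbits in the same way. Let $S$ be the union of the orbits that they move.

Suppose that $K$ fixes $S$ pointwise. If $y\in S$ and $z\notin S$, then $K$ fixes $gy$ and $gz\in Kz$. Hence $y\sim z$ if and only if $gy\sim z$. So $g|_S$ extends by the identity to an automorphism, and $\supp g=S$ because $g$ is indecomposable. All elements of $Q$ agree on $S$, so the sum has only one term, and we are done.

Otherwise there are distinct $K$-orbits $X_0,\dots,X_{p-1}$ of size $n\ge2$ with $X_i=g^iX_0$. Let $X$ be their union. Let $\mathcal B_0$ be a system of $t\ge2$ maximal blocks of $K$ in $X_0$, and put $\mathcal B_i=g^i\mathcal B_0$. Let $K'<K$ be the kernel of the action on all the $\mathcal B_i$. The elements of $Q$ permute the $\mathcal B_i$ cyclically, so they normalize $K'$. Let $\delta$ be the number in \eqref{drop}. When $K$ is replaced by $K'$, the contribution of $X$ to $\phi$ drops by at least $(p-1)\delta$.

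It is enough to cover $Q\cap\mathcal G_p$ by cosets of subnormal subgroups of $H$ contained in $K'$, at cost at most $2^{(p-1)\delta}$, and to apply induction to each of them. In this cost we may count the drop of $\phi$ outside $X$ together with the drop of $\psi$.

We refine $Q$ in $p-1$ stages, after which all groups act trivially on $\mathcal B_0,\dots,\mathcal B_{p-2}$. No stage is needed for $\mathcal B_{p-1}$, because the action of an element of order $p$ there is determined by its action on the other $\mathcal B_i$. Thus the elements of order $p$ in each final part lie in a single coset of the intersection of its group with $K'$. If $t\ge3$, each stage costs at most $2^{\beta t-1}\le2^\delta$ by Lemma~\ref{prim}(b). If $t=2<n$, each stage costs at most $2=2^\delta$.

There remains the case $t=n=2$, where $\delta=5/6$. Say that a vertex outside $X_i$ \emph{splits} $X_i$ if it is adjacent to exactly one of its two vertices.

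Suppose that a vertex outside $X$ splits $X_0$. Applying $g$, we find for each $i$ a vertex $z_i\notin X$ that splits $X_i$. Let $K_i$ be the subgroup of $K$ that fixes $X_0,\dots,X_{i-1}$ pointwise. At stage $i$ a coset of $H\cap K_i$ either remains whole or divides into two cosets of $H\cap K_{i+1}$. In the second case let $Z=K_iz_i$. All vertices of $Z$ split $X_i$. Hence every element of $K_i\setminus K_{i+1}$ moves all of $Z$, and the $K_{i+1}$-orbits in $Z$ have size at most $|Z|/2$.

If we take one element from each of the two cosets, their supports therefore cover $Z$. By \eqref{drop}, the drops of $\phi$ on $Z$ for these two elements add up to at least $\frac12\cdot\frac56=\frac5{12}$. So the stage costs at most $1+2^{-5/12}<2^{5/6}$, as required.

Suppose finally that no vertex outside $X$ splits any $X_i$. The edges between two orbits $X_i,X_j$ form an empty graph, a complete bipartite graph or a perfect matching. So interchanging the two vertices of every $X_i$ is an element of $A$. This gives $2p\ge m$, and hence $p\ge3$. The two vertices of $X_0$ are not twins, so $X_0$ is matched to some $X_j$. Then every $X_i$ is matched to $X_{i+j}$, with indices modulo $p$, and $|K:K'|=2$. Thus two cosets suffice, and $2\le2^{(p-1)\delta}$.
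\end{proof}

One more estimate is needed to start the count.

\begin{lemma}\label{seed}
There is an absolute constant $C_2\ge2$ such that $\sum_{\sigma\in P}2^{-\eta\|\sigma\|}\le C_2$ for every primitive group $P$ that is not a giant.
\end{lemma}

\begin{proof}
We may assume that the degree $t$ is large. The elements with $\|\sigma\|\ge t/3$ contribute at most $2^{ct^{2/3}-\eta t/3}$. If there are other nontrivial elements, then $P$ is as in (F2), with $1\le e\le a/2$ and $(e,r)\ne(1,1)$. So $t\ge a^2/4$.

An element that permutes the $r$ coordinates nontrivially fixes at most $t/5$ points. Consider therefore $\sigma=(\sigma_1,\dots,\sigma_r)$ with $\max\|\sigma_i\|=j$. There are at most $a^{jr}\le t^j$ such elements. If $\|\sigma_i\|=j$, then $\sigma_i$ maps a random point of a random $e$-set out of that set with probability $\frac ja\cdot\frac{a-e}{a-1}\ge\frac j{2a}$. Hence $\|\sigma\|\ge tj/(2a)\ge j\sqrt t/4$. The sum $\sum_{j\ge0}t^j2^{-\eta j\sqrt t/4}$ is bounded for large $t$.
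\end{proof}

\begin{proof}[Proof of Theorem~\ref{motion}]
Let $C=\max\{2m_0,48C_1\}$ and $k=\lceil d^{C/m}\rceil\ge2$. We first show, for $G$ and $A$ as in Section~7, that some $k$-coloring has trivial stabilizer in $A$. Taking $A=\Aut(G)$ then gives the finite case. If $m<m_0$, then $k\ge d+1$ and the bound of \cite{CT,KWZ} applies. So let $m\ge m_0$.

Color the vertices independently and uniformly. For $g\in\mathcal G_p$, the event $E_g$ that $g$ preserves the coloring has probability $k^{-(1-1/p)\|g\|}$. Put $w_g=2^{\eta\|g\|}\Pr(E_g)$. Since $\log k\ge\max\{1,C(\log d)/m\}$, we have
\begin{equation}\label{slack}
(1-1/p)(\log k-\beta)\ge\frac{\log k}{24}\ge6\eta+\frac{C_1\log d}m.
\end{equation}

Fix a vertex $x$ and a structure forest for $A$. For $g\in\mathcal G_p$ moving $x$, let $u(g)$ be the smallest $g$-invariant node containing $x$. Then $g$ moves the child of $u(g)$ that contains $x$.

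Fix $p$ and a node $u$. Let $L=A_u$, define $\psi$ by a structure forest for $L$, and let $K$ be the kernel of $L$ on the children of $u$. Proposition~\ref{count}, with $H=K$, applies to every coset of $K$ that contains some $g$ with $u(g)=u$. We sum over these cosets, using Lemma~\ref{giant} if $L$ acts on the children as a giant and Lemma~\ref{seed} otherwise. This gives
\[
\sum_{g\in\mathcal G_p,\ u(g)=u}2^{-\psi(L,g)-\phi(K,g)-\eta\|g\|}\le C_2.
\]
By Lemma~\ref{pot} and \eqref{slack}, the term of $g$ is at least $2^{\eta\|g\|}w_g$. If $\|g\|=s$, there are at most $s$ possibilities for $p$. There are also at most $s$ for $u(g)$, since its child containing $x$ lies in $\supp g$. Summing over all indecomposable $g$ of prime order that move $x$, we obtain
\[
\sum_{g:\ x\in\supp g}w_g\le C_2\sum_{s\ge m}s^22^{-\eta s}\le\eta/2
\]
for large $m_0$.

The event $E_g$ is independent of the family of all $E_h$ with $\supp h\cap\supp g=\emptyset$. For the remaining $h$ we use $1-w_h\ge2^{-2w_h}$ to get
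\[
w_g\prod_{h:\ \supp h\cap\supp g\ne\emptyset}(1-w_h)\ge w_g2^{-\eta\|g\|}=\Pr(E_g).
\]
This is the hypothesis of the Lov\'asz Local Lemma \cite[Lemma 5.1.1]{AS}. So with positive probability no $E_g$ occurs, and the coloring has trivial stabilizer in $A$.

Now let $G$ be infinite and let $F$ be a finite set of vertices. Choose a finite connected set $B$ containing $F$ and its neighbors. The automorphisms of $G$ with support in $F$ correspond to the automorphisms of $G[B]$ that fix $B\setminus F$ pointwise. By the above, some $k$-coloring of $B$ is preserved by no nontrivial one. By compactness, some $k$-coloring of $G$ is preserved by no nontrivial automorphism of finite support.

The stabilizer of this coloring is a closed, locally compact permutation group on a countable set, and all its nontrivial elements have infinite support. Lehner \cite[Theorem 2]{L}, extending \cite{B22}, proved that every such group has a $2$-coloring with trivial stabilizer. The pair of the two colorings is a distinguishing coloring with $2k$ colors.
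\end{proof}

\section{Questions}

\paragraph{Question 1} (Infinite Graphs) Can the factor $2$ in Theorem~\ref{motion} be removed?

This would answer Babai's question for all countable graphs. Our count charges choices to vertices that are reached later, and for infinite supports these charges need not be collected in any finite part of the graph.

\paragraph{Question 2} (The Constant) Does motion $(2+o(1))\log_2d$ force $D(G)\le2$ for finite connected graphs of maximum valence $d$?

By Proposition~\ref{sharp}, the coefficient $2$ cannot be lowered.

\paragraph{Question 3} (Small Valence) Does $m(G)>d$ force $D(G)\le2$, up to finitely many exceptions, for the values of $d\ge4$ not covered by Corollary~\ref{cor:log}?

\end{document}
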